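\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Kb}{\mathrm{K}^{\mathrm{b}}}
\newcommand{\Dmix}{\mathrm{D}^{\mathrm{mix}}}
\newcommand{\Gv}{{G^\vee}}
\newcommand{\Bv}{{B^\vee}}
\newcommand{\Tv}{{T^\vee}}
\newcommand{\Uv}{{U^\vee}}
\newcommand{\fb}{\mathfrak{b}^\vee}
\newcommand{\ft}{\mathfrak{t}^\vee}
\newcommand{\fu}{\mathfrak{u}^\vee}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Gm}{{\mathbb{G}_{\mathrm{m}}}}
\newcommand{\Go}{{G_{\mathbf{O}}}}
\newcommand{\Gr}{{\mathcal{G}r}}
\newcommand{\Fl}{{\mathcal{F}\ell}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Sat}{\mathcal{S}}
\newcommand{\sky}{\mathbf{1}}
\newcommand{\ubk}{\underline{\bk}}
\newcommand{\cA}{\mathcal{A}}
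\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ocW}{\overline{\mathcal{W}}}
\newcommand{\tcN}{{\tilde{\mathcal{N}}}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\til}{\mathrm{T}}
\newcommand{\wey}{\mathrm{M}}
\newcommand{\cow}{\mathrm{N}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\Parity}{\mathrm{Parity}}
\newcommand{\Tilt}{\mathrm{Tilt}}
\newcommand{\For}{\mathsf{For}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\simto}{\overset{\sim}{\to}}
\newcommand{\gHom}{\mathbb{H}\mathsf{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
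\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[The affine Grassmannian and the dual Borel subgroup]{The affine Grassmannian and the regular representation of the dual Borel subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Achar--Rider identifies the mixed modular derived category of the
affine Grassmannian with the derived category of equivariant coherent sheaves on
the dual Springer resolution, compatibly with the geometric Satake equivalence.
We give a short proof of this theorem. The functor is defined by one formula,
involving equivariant cohomology and the regular representation of a Borel
subgroup. On the coherent side, Kempf's theorem takes the place of the theory of
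perverse-coherent or exotic sheaves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Fix a connected reductive group $G$ over $\C$ and an algebraically closed field
$\bk$. Write $\Gr$ for the affine Grassmannian of $G$, and $\Gv$ for the dual
group over $\bk$. The geometric Satake equivalence~\cite{mv}
\[
\Sat: \Rep(\Gv) \simto \Perv_\Go(\Gr,\bk)
\]
describes the spherical perverse sheaves on $\Gr$. For $\bk = \C$, Arkhipov,
Bezrukavnikov, and Ginzburg~\cite{abg} went on to describe Iwahori-constructible
complexes in terms of coherent sheaves on the Springer resolution $\tcN$ of $\Gv$.
Achar and Rider~\cite{ar2} established a counterpart in positive characteristic,
in which the constructible side is the homotopy category of parity complexes,
$\Dmix_{(I)}(\Gr)$. Our purpose is to give a short proof of their theorem. Their
hypotheses are the following, and they are in force throughout the paper.
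\begin{enumerate}
\item[(H1)] The characteristic of $\bk$ is zero or good for $\Gv$, and $\Sat$
takes tilting modules to parity complexes.
\item[(H2)] The group $\Gv$ has simply connected derived subgroup, and
$\mathrm{Lie}(\Gv)$ carries a nondegenerate invariant bilinear form.
\end{enumerate}

\begin{thm}\label{thm:intro}
There is a triangulated equivalence
\[
P: \Dmix_{(I)}(\Gr) \simto \Db\Coh^{\Gv \times \Gm}(\tcN)
\]
together with isomorphisms $P(\cF\la 1\ra) \cong P(\cF)\la -1\ra[1]$ and
$P(\cF \star \Sat(V)) \cong P(\cF) \otimes V$, natural in
$\cF \in \Dmix_{(I)}(\Gr)$ and $V \in \Rep(\Gv)$.
\end{thm}

We first prove an Iwahori-equivariant version, in which the coherent side consists
of $\Bv$-equivariant modules over $\bk[\fb]$ for a Borel subgroup
$\Bv \subset \Gv$. By the localization theorem, the equivariant cohomology
$\bH(\cE)$ of a parity complex is generically graded by the weight lattice. Our
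functor takes the weight-zero part of a tensor product:
\[
\tP(\cE) = \big(\bH(\cE) \otimes \bk[\Bv]\big)^0.
\]
This is a kind of induced module. The tensor identity gives the compatibility with
$\Sat$, and Frobenius reciprocity shows that the $\Bv$-eigenvectors in $\tP(\cE)$
are the costalks of $\cE$. By Kempf's theorem, eigenvectors of very antidominant
weight behave exactly and determine characters. This is enough to see that Wakimoto
sheaves go to line bundles, and an induction on weights finishes the argument.

\subsection{Comparison with the work of Achar--Rider}

The functor of~\cite{ar2} comes from a realization of the multihomogeneous
coordinate ring of $\tcN$ as an $\Ext$-algebra. That realization depends on the
spherical equivalence of~\cite{ar1}, on the structure of the category of
perverse-coherent sheaves, on a mixed form of the Mirkovi\'c--Vilonen conjecture,
and on cohomology vanishing for line bundles on $\tcN$. It also calls for canonical
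isomorphisms between products of Wakimoto sheaves. None of these appears here, and
we use no result of~\cite{ar1,ar2}. In particular, Wakimoto sheaves are needed only
up to isomorphism.

We do borrow from~\cite{abg,ar2} the plan of matching Wakimoto sheaves with line
bundles. The induction in Proposition~\ref{prop:equivariant} is a mirror image of
the generation argument in~\cite[\S5]{ar2}.

\subsection{Relationship to the work of Mautner--Riche and others}

The other known construction of the equivalence is due to Mautner and
Riche~\cite{mr}, building on work of Dodd~\cite{dodd}. They describe both sides by
Soergel bimodules, using tilting exotic sheaves, the affine braid group action on
coherent sheaves, and integral forms of the Kostant section. They also prove that
the second half of (H1) follows from the first; we neither use nor reprove this.
On the other hand, as noted in~\cite{arc3}, compatibility with $\Sat$ is not
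apparent from their construction.

We share with~\cite{mr} the passage to equivariant sheaves, and the principle that
cohomology corresponds to restriction to a Kostant slice. This principle goes back
to Ginzburg~\cite{gin} and Bezrukavnikov--Finkelberg~\cite{bf}. Our functor can be
viewed as cohomology followed by the right adjoint of that restriction. The saving
comes from testing it only against line bundles, so that we never have to find the
images of the indecomposable parity sheaves.

Section~\ref{sect:cohomology} consists of variants of known facts, included with
proofs. The treatment of spherical sheaves there follows Yun--Zhu~\cite{yz}, and
Lemma~\ref{lem:costalk} is of a type used by Fiebig--Williamson~\cite{fw}. Modules
with a generic decomposition are used in a similar way by Abe~\cite{abe}. For
spherical sheaves in characteristic zero, a description of costalks like ours was
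given by Ginzburg--Riche~\cite{gr}.

\subsection{Contents of the paper}

Section~\ref{sect:notation} fixes notation and states the standard facts on which
we rely. Section~\ref{sect:cohomology} concerns equivariant cohomology. The functor
is defined in Section~\ref{sect:regular}, Wakimoto sheaves are discussed in
Section~\ref{sect:wakimoto}, and Theorem~\ref{thm:intro} is proved in
Section~\ref{sect:main}.

\section{Notation and preliminaries}
\label{sect:notation}

\subsection{Reductive groups and representations}

Choose a maximal torus and a Borel subgroup $T \subset B \subset G$, and let $W$ be
the Weyl group, with longest element $w_0$. Put $\bX = X_*(T) = X^*(\Tv)$. If
$\alpha \in \bX$ is a root of $\Gv$, then $\alpha^\vee$ is the corresponding root of
$G$. The roots of $B$ are positive, whereas $\Bv = \Tv\Uv$ denotes the
\emph{negative} Borel subgroup of $\Gv$. Its Lie algebra is $\fb = \ft \oplus \fu$.
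We write $\nu \preceq \mu$ if $\mu - \nu$ is a sum of positive roots. Let $\sigma$
be the sum of the positive roots of $G$, regarded both as a linear form on $\bX$
and as a cocharacter of $\Tv$. It takes the value $2$ on simple roots.

Let $\bk_\mu$ be the one-dimensional $\Bv$-module of weight $\mu$. For $\lambda$
dominant, $\wey(\lambda)$, $\cow(\lambda)$, and $\til(\lambda)$ are the Weyl, induced,
and indecomposable tilting modules. Tilting modules are stable under duals and
tensor products, and $\Kb\Tilt(\Gv) \cong \Db\Rep(\Gv)$. We need three more classical
facts.
\begin{enumerate}
\item[(R1)] $\Ext^\bullet_\Bv(\bk_\nu,\bk_\xi) = 0$ unless $\nu \succeq \xi$
\cite[II.4.10]{jantzen}.
\item[(R2)] Let $\lambda$ be dominant and $V$ tilting. By Kempf's theorem,
$\Ext^i_\Bv(\bk, \bk_\lambda \otimes V) \cong \Ext^i_\Gv(V^*,\cow(\lambda))$. This
vanishes for $i > 0$. For $i = 0$, its dimension is the multiplicity $m_\lambda(V)$
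of $\wey(\lambda)$ in a Weyl filtration of $V^*$ \cite[II.4.5, II.4.13]{jantzen}.
\item[(R3)] A sum of nonzero vectors, one from each negative simple root space, has
a dense $\Bv$-orbit in $\fu$ \cite[\S6]{jan:nort}.
\end{enumerate}

Let $C$ be a bounded complex of finite-dimensional $\Bv$-modules. Say that
$\nu \in \bX$ is \emph{deep for $C$} if it is antidominant and $\xi - \nu$ is
dominant for every weight $\xi$ of every term of $C$. All sufficiently antidominant
weights are deep for $C$.

\begin{lem}\label{lem:kempf}
Suppose $\nu$ is deep for $C$. For every tilting module $V$, the natural map
\[
H^i\Hom_\Bv(\bk_\nu, C \otimes V) \to \Hom_{\Db\Rep(\Bv)}(\bk_\nu, C \otimes V[i])
\]
is bijective. As $V$ varies, the dimensions of these spaces determine the character
of $H^i(C)$.
\end{lem}
\begin{proof}
By (R2), if $M$ is any subquotient of a term of $C$, then $M \otimes V$ is acyclic
for $\Hom_\Bv(\bk_\nu,{-})$. This gives the first assertion, and shows that the
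dimension in question is $\sum_\xi \dim H^i(C)_\xi \cdot m_{\xi-\nu}(V)$. The
functions $m_\lambda$ are linearly independent, because the matrix of multiplicities
$(\til(\lambda) : \wey(\lambda'))$ is unitriangular.
\end{proof}

\subsection{Coherent sheaves}

Put $S = \bk[\fb]$ and $\bar S = \bk[\fu]$, with linear forms in degree $2$. Let
$\Coh(\fb)$ and $\Coh(\fu)$ be the categories of finitely generated graded
$\Bv$-equivariant modules over these rings. The shift of grading is
$(M\la 1\ra)_n = M_{n+1}$. Set $S_\mu = S \otimes \bk_\mu$ and
$\bar S_\mu = \bar S \otimes \bk_\mu$. Let $z \in \Gm$ scale the fibers of
$\tcN = \Gv \times^\Bv \fu$ by $z^{-2}$. Restriction to the fiber $\fu$ identifies
$\Coh^{\Gv \times \Gm}(\tcN)$ with $\Coh(\fu)$, and $\cO_\tcN(\mu)$ with $\bar S_\mu$.

The adjoint functors $S \otimes ({-})$ and $M \mapsto M_0$ are exact, so
\begin{equation}\label{eqn:adj}
\Hom_{\Db\Coh(\fb)}(S_\nu, M) \cong \Hom_{\Db\Rep(\Bv)}(\bk_\nu, M_0).
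\end{equation}
All weights of $S$ are $\succeq 0$. Hence (R1) gives
\begin{equation}\label{eqn:coh-order}
\Hom^\bullet_{\Db\Coh(\fb)}(S_\nu\la n\ra, S_\mu) = 0
\qquad\text{unless $\nu \succeq \mu$.}
\end{equation}

\begin{lem}\label{lem:coh-gen}
The objects $S_\mu\la n\ra$ generate $\Db\Coh(\fb)$ as a triangulated category, and
the $\bar S_\mu\la n\ra$ generate $\Db\Coh(\fu)$.
\end{lem}
\begin{proof}
By the syzygy theorem, every object of $\Coh(\fb)$ has a finite resolution by objects
that are free over $S$. In a nonzero object of this kind, a $\Bv$-eigenvector of
lowest degree generates a submodule $S_\mu\la n\ra$ with free quotient. Now use
induction on the rank. The case of $\bar S$ is the same.
\end{proof}

\subsection{Parity sheaves on the affine Grassmannian}

Let $\mathbf{K} = \C((t))$ and $\mathbf{O} = \C[[t]]$, so that
$\Gr = G_{\mathbf{K}}/\Go$. Let $I \subset \Go$ be the Iwahori subgroup determined
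by $B$. The $T$-fixed points of $\Gr$ are the $L_\mu = t^\mu\Go$ with $\mu \in \bX$.
Write $I\mu$ for the $I$-orbit of $L_\mu$ and $d_\mu$ for its dimension, and let
\[
\iota_\mu: \{L_\mu\} \hookrightarrow \Gr, \qquad i_\mu: I\mu \hookrightarrow \Gr
\]
be the inclusions. For $\lambda$ dominant, $I\lambda$ is dense in the $\Go$-orbit
$\Gr_\lambda$, which has dimension $\sigma(\lambda)$. Every
$L_\xi \in \overline{\Gr_\lambda}$ satisfies $w_0\lambda \preceq \xi \preceq \lambda$.

All sheaves have coefficients in $\bk$. Let $\Parity_I(\Gr)$ and $\Parity_{(I)}(\Gr)$
be the categories of $I$-equivariant and $I$-constructible parity complexes, with
cohomological shift denoted by $\{1\}$. The indecomposable objects are the shifts of
the parity sheaves $\cE_\mu$, and we put $\sky = \cE_0$. By (H1),
$\Sat(\til(\lambda)) = \cE_\lambda$. Let $R = \sH^\bullet_T(\pt) = \sH^\bullet_I(\pt)$.
We use the following basic facts from~\cite{jmw}.
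\begin{enumerate}
\item[(P1)] Each $\cE_\mu$ is a direct summand of $f_*\ubk_Y\{\dim Y\}$ for a
Bott--Samelson resolution $f: Y \to \overline{I\mu}$. Convolution preserves parity
complexes \cite[Theorems~4.6 and~4.8]{jmw}.
\item[(P2)] For $\cE, \cE' \in \Parity_I(\Gr)$, the graded $R$-module
$\gHom(\cE,\cE') = \bigoplus_n \Hom(\cE,\cE'\{n\})$ is free. The forgetful functor
$\For: \Parity_I(\Gr) \to \Parity_{(I)}(\Gr)$ is essentially surjective, and it induces
$\bk \otimes_R \gHom(\cE,\cE') \cong \gHom(\For\,\cE,\For\,\cE')$. (This comes from
the induction on strata in~\cite[Proposition~2.6]{jmw}; see also~\cite[\S2]{mr}.)
\end{enumerate}

\subsection{Mixed derived categories}

By definition~\cite{arc2}, $\Dmix_I(\Gr) = \Kb\Parity_I(\Gr)$, and likewise in the
constructible case. The Tate twist is $\la 1\ra = \{-1\}[1]$. For $V \in \Rep(\Gv)$,
the convolution $\cF \star \Sat(V)$ is formed by replacing $V$ with the corresponding
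object of $\Kb\Tilt(\Gv)$ and taking the total complex.

Let $\Fl = G_{\mathbf{K}}/I$. Its $I$-orbits are indexed by the extended affine Weyl
group, in which $t_\mu$ denotes the translation by $\mu$. The monoidal category
$\Dmix_I(\Fl)$ acts on $\Dmix_I(\Gr)$ on the left, and this action commutes with
$\{1\}$ and with $({-}) \star \Sat(V)$. Let $\cE_w$ and $\Delta_w$ be the parity sheaf
and the standard object attached to $w$. We need the following parts of the formalism
of~\cite{arc2}, in its equivariant form \cite[\S3.5]{arc2}.
\begin{enumerate}
\item[(M1)] The functor $i_\mu^!$ on $\Dmix_I(\Gr)$ is obtained by applying the usual
$i_\mu^!$ term by term. It has a left adjoint $i_{\mu!}$, with values supported on
$\overline{I\mu}$ \cite[\S2.5]{arc2}.
\item[(M2)] Each $\Delta_w$ is invertible, and
$\Delta_y \star \Delta_w \cong \Delta_{yw}$ when $\ell(yw) = \ell(y) + \ell(w)$
\cite[Proposition~4.4]{arc2}. If $\ell(\omega) = 0$, then $\Delta_\omega = \cE_\omega$.
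For a simple reflection $s$, the objects $\Delta_s$ and $\Delta_s^{-1}$ are two-term
complexes $\cE_s \to \cE_1\{1\}$ and $\cE_1\{-1\} \to \cE_s$, with $\cE_s$ in degree
$0$ and $\cE_1$ the unit object.
\item[(M3)] If $w \in t_\mu W$, then
$\Delta_w \star \sky \cong i_{\mu!}\ubk\{2d_\mu - \ell(w)\}$ \cite[Lemma~3.7]{arc2}.
\end{enumerate}

\section{Equivariant cohomology}
\label{sect:cohomology}

In this section we study the functor $\bH(\cF) = \sH^\bullet_T(\Gr,\cF)$ on ordinary
(not mixed) equivariant complexes.

\subsection{Localization}

Note that $\sH^2_T(\pt) = X^*(T) \otimes \bk = \ft$. A cohomology class on $\Gr$ will
mean a compatible family of classes on its finite-dimensional closed $I$-stable
subvarieties.

\begin{lem}\label{lem:chern}
There exist an isomorphism $\phi: \bX \otimes \bk \simto \sH^2_T(\pt)$, taking each
root $\alpha$ to a nonzero multiple of $\alpha^\vee$, and a class
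$c \in \sH^2_T(\Gr)$ whose restriction to each $L_\mu$ is $\phi(\mu)$.
\end{lem}
\begin{proof}
Since the derived group of $\Gv$ is simply connected, the simple $\alpha^\vee$ are
linearly independent in $\ft$. The form $\beta$ of (H2) is nondegenerate on $\ft$,
and invariance gives
$\beta(x,\alpha^\vee) = \alpha(x)\beta(x_\alpha,x_{-\alpha})$ for $x \in \ft$ and
suitable root vectors $x_{\pm\alpha}$. So the simple roots are linearly independent
in $\bX \otimes \bk$.

Normalize the $W$-invariant form on the root lattice of $\Gv$ so that the short roots
of each irreducible component have $(\alpha,\alpha) = 2$. It defines a homomorphism
$\phi_0$ from the root lattice to $X^*(T)$, with
$\phi_0(\alpha) = \frac12(\alpha,\alpha)\alpha^\vee$ for all roots. In good
characteristic the integers $\frac12(\alpha,\alpha)$ are invertible, so
$\phi_0 \otimes \bk$ extends to an isomorphism $\phi$.

The neutral component of $\Gr$ is a product of affine Grassmannians of simply
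connected simple groups. Embed each in the projective space of the basic
representation of its affine Lie algebra, on which $T$ acts fixing the highest weight
vector. The product of the tautological line bundles has weight $\pm\phi_0(\nu)$ at
$L_\nu$, with a sign independent of $\nu$ (see~\cite[\S6.5]{kac} and~\cite[\S4]{yz}).
Up to this sign, its equivariant Chern class is the required class $c_0$ on the
neutral component. Any other component is a translate of this one by some $t^\mu$.
There we take the translate of $c_0$ plus $\phi(\mu)$.
\end{proof}

From now on, we use $\phi$ to identify $R$ with $\bk[\ft]$. Let $h \in R \otimes \ft$
be the tautological point, so that $\mu(h) = \phi(\mu)$. Let $R'$ be the graded ring
obtained from $R$ by inverting the roots. For an $R$-module $N$, put
$N' = R' \otimes_R N$.

Each orbit $I\mu$ is a representation of $T$ whose weights are roots of $G$. The
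localization theorem (see~\cite[\S3]{fw} for the argument with modular coefficients)
therefore holds over $R'$. That is, for a $T$-equivariant constructible complex $\cF$
with finite-dimensional support, the natural maps
\[
\bigoplus_\mu \sH^\bullet_T(\iota_\mu^!\cF) \to \bH(\cF) \to
\bigoplus_\mu \sH^\bullet_T(\iota_\mu^*\cF)
\]
become isomorphisms over $R'$. We get a decomposition
$\bH(\cF)' = \bigoplus_\mu \bH(\cF)'^\mu$, and $c$ acts on the $\mu$-component by
$\mu(h)$.

Let $\cC$ be the category of graded free $R$-modules $N$, of any rank, equipped with a
decomposition $N' = \bigoplus_{\mu \in \bX} N'^\mu$ into graded $R'$-submodules.
Morphisms preserve both gradings, and $\cC$ is monoidal under $\otimes_R$. We put
\[
N^\mu = N \cap N'^\mu.
\]

\subsection{Costalks of parity sheaves}

\begin{lem}\label{lem:costalk}
For $\cE \in \Parity_I(\Gr)$, the $R$-modules $\bH(\cE)$ and
$\sH^\bullet_T(\iota_\mu^!\cE)$ are free, and the natural map identifies the latter
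with $\bH(\cE)^\mu$.
\end{lem}
\begin{proof}
By localization, it suffices to show that
$\sH^\bullet_T(\iota_\mu^!\cE) \to \bH(\cE)$ is an injection of free modules with free
cokernel. By (P1), we may take $\cE = f_*\ubk_Y$ with $Y$ a Bott--Samelson variety.
Let $Z = f^{-1}(L_\mu)$. Since $Y$ is smooth, our map is, up to a shift, the map from
the equivariant Borel--Moore homology of $Z$ to that of $Y$. It is thus enough to pave
$Z$ and $Y \smallsetminus Z$ by $T$-stable affine spaces.

We may assume that $Z \ne \varnothing$. Let $\hat T$ be the product of $T$ with the
loop rotation torus. It acts on $Y$ with finitely many fixed points. The point
$L_\mu$ is attractive for $\hat T$: for $\mu = 0$, loop rotation contracts the big
cell, and the general case follows on translating by $t^\mu$. So there is a
cocharacter $\chi$ of $\hat T$, with $Y^\chi = Y^{\hat T}$, that contracts an affine
neighborhood of $L_\mu$ in $f(Y)$ as $z \to \infty$. No other point of $f(Y)$ tends to
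$L_\mu$ as $z \to 0$. Hence $y \in Z$ if and only if $\lim_{z \to 0}\chi(z)y \in Z$. In
other words, $Z$ is a union of Bia{\l}ynicki-Birula cells of the smooth projective
variety $Y$. These cells give the required pavings.
\end{proof}

\subsection{Spherical sheaves}

Let $\fS_\mu$ be the orbit of $L_\mu$ under the loop group of the unipotent radical of
$B$. Its closure is $\bigcup_{\nu \preceq \mu} \fS_\nu$. By~\cite[Theorems~3.5
and~3.6]{mv}, the cohomology of $\Sat(V)$ with supports in $\fS_\mu$ is concentrated in
degree $-\sigma(\mu)$. There it is the weight space $V_\mu$ of
$V = \sH^\bullet(\Gr,\Sat(V))$. (The statement in~\cite{mv} uses the opposite Borel
subgroup. We have composed the identification $V = \sH^\bullet(\Gr,\Sat(V))$ with the
action of a lift of $w_0$ to $\Gv$.)

\begin{lem}\label{lem:split}
For $V \in \Rep(\Gv)$, there is a natural isomorphism
$\bH(\Sat(V)) \cong R \otimes V$, lifting the identification above, in which $V_\mu$
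has degree $-\sigma(\mu)$. For every $\mu$, we have
\begin{equation}\label{eqn:filt}
\bigoplus_{\nu \preceq \mu} R' \otimes V_\nu =
\bigoplus_{\nu \preceq \mu} \bH(\Sat(V))'^\nu.
\end{equation}
\end{lem}
\begin{proof}
The equivariant cohomology with supports in $\fS_\mu$ is $R \otimes V_\mu$. The parity
of $\sigma(\mu)$ is constant on each component of $\Gr$, so all connecting maps vanish.
Thus the equivariant cohomology with supports in $\overline{\fS_\mu}$ is a submodule of
$\bH(\Sat(V))$, filtered by the $R \otimes V_\nu$ with $\nu \preceq \mu$. Since
$-\sigma(\nu) > -\sigma(\mu)$ for $\nu \prec \mu$, its part of degree $-\sigma(\mu)$ is
$V_\mu$. These embeddings of the $V_\mu$ give the isomorphism. By localization, both
sides of~\eqref{eqn:filt} consist of the classes supported on $\overline{\fS_\mu}$.
\end{proof}

\begin{lem}\label{lem:kunneth}
For $\cF \in \Db_I(\Gr)$ and $V \in \Rep(\Gv)$, there are natural, associative, and
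unital isomorphisms
\[
\bH(\cF) \otimes_R \bH(\Sat(V)) \cong \bH(\cF \star \Sat(V)).
\]
Over $R'$, they carry the product of the $\mu$- and $\mu'$-components into the
$(\mu+\mu')$-component. When $\cF = \Sat(V')$, they lift the tensor structure of the
Satake fiber functor.
\end{lem}
\begin{proof}
We use the fusion construction of~\cite[\S\S5--6]{mv}, by which that tensor structure
is defined; see also~\cite[\S2]{yz}. For $x \in \bA^1$, let $Y_x$ classify a
modification of the trivial $G$-bundle on $\bA^1$ at $0$, followed by a modification
at $x$. The total space $Y$ is a $T$-equivariant bundle over $\Gr \times \bA^1$ with
fiber $\Gr$ and structure group $\Go$. It therefore carries the twisted product of
$\cF$ and $\Sat(V)$. This complex is locally acyclic over $\bA^1$, and its support is
proper over $\bA^1$. So its equivariant cohomology groups on the $Y_x$ form a constant
local system. At $x = 0$ we get $\bH(\cF \star \Sat(V))$. For $x \ne 0$, we have
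$Y_x = \Gr \times \Gr$, and we get $\bH(\cF) \otimes_R \bH(\Sat(V))$ because the second
factor is free. Associativity follows from the same construction over $\bA^2$, with
three modifications.

The fixed locus $Y^T$ is a disjoint union of sections indexed by pairs $(\mu,\mu')$.
Such a section passes through $(L_\mu,L_{\mu'})$ for $x \ne 0$, and lies over
$L_{\mu+\mu'}$ for $x = 0$. Parallel transport commutes with restriction to these
sections. The claim about components now follows from localization on the fibers of
the convolution map $Y_0 \to \Gr$, which are copies of $\Gr$.
\end{proof}

\begin{prop}\label{prop:satake}
The isomorphism of Lemma~\ref{lem:split} is monoidal. Moreover, there are elements
$u \in \Uv(R')$ and $e \in \fu$ with the following properties.
\begin{enumerate}
\item For every $V$, the action of $u$ on $R' \otimes V$ preserves degrees, and
$\bH(\Sat(V))'^\mu = u(R' \otimes V_\mu)$.
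\item We have $\Ad(u)h = h + e$.
\item The element $e$ is a sum of nonzero vectors, one from each negative simple root
space.
\end{enumerate}
\end{prop}
\begin{proof}
By~\eqref{eqn:filt}, $V_\mu$ is the set of elements of $\bH(\Sat(V))$ of degree
$-\sigma(\mu)$ whose nonzero components all have weight $\preceq \mu$. So the
isomorphism of Lemma~\ref{lem:kunneth} takes $V_\mu \otimes V'_{\mu'}$ into
$(V \otimes V')_{\mu+\mu'}$. It is therefore the $R$-linear extension of its
nonequivariant version. This is the first assertion.

Let $u_V$ be the $R'$-linear endomorphism of $R' \otimes V$ that sends $v \in V_\mu$ to
its $\mu$-component. It preserves degrees and is natural in $V$.
By~\eqref{eqn:filt}, $u_V - 1$ strictly lowers weights. By Lemma~\ref{lem:kunneth},
$u_{V \otimes V'} = u_V \otimes u_{V'}$. By Tannakian duality, the $u_V$ come from a
point $u \in \Gv(R')$, which lies in $\Uv(R')$ since it is unitriangular. This
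proves~(1).

It follows that $c$ acts on $R' \otimes V$ by $\Ad(u)h$. Write $\Ad(u)h = h + e$ with
$e \in R' \otimes \fu$. Now $c$ preserves $R \otimes V$ and has degree $2$. Taking $V$
faithful, we see that $e \in R \otimes \fu$, and that its coefficient along a negative
root $-\alpha$ has degree $2 - \sigma(\alpha)$. This coefficient is thus a scalar if
$\alpha$ is simple, and zero otherwise. This proves~(2).

Finally, fix a simple root $\alpha$. By (H2), there is a weight $\lambda$ that pairs to
$1$ with $\alpha^\vee$ and to $0$ with the other simple coroots. Take
$V = \til(\lambda)$ and $0 \ne v \in V_\lambda$. On the connected variety $\Gr_\lambda$,
the complex $\Sat(V)$ is $\ubk\{\sigma(\lambda)\}$, so $v$ restricts to a constant. This
constant is nonzero, because the $\lambda$-component $uv$ of $v$ is nonzero. As
$L_{\lambda-\alpha}$ also lies in $\Gr_\lambda$, the $(\lambda-\alpha)$-component of $v$
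is nonzero too. Since $\alpha(h) \ne 0$, we conclude that $cv \ne \lambda(h)v$, that is,
$ev \ne 0$. But $\alpha$ is the only simple root for which $\lambda - \alpha$ is a weight
of $V$. So the coefficient of $e$ along $-\alpha$ is nonzero.
\end{proof}

\section{The regular representation of the Borel subgroup}
\label{sect:regular}

In this section we construct a functor from $\cC$ to equivariant $S$-modules, and
compose it with $\bH$.

\subsection{An induction functor}

For a rational $\Bv$-module $M$, define $\kappa(M) \in \cC$ to be $R \otimes M$, with
$M_\mu$ in degree $-\sigma(\mu)$ and with components $u(R' \otimes M_\mu)$. These
components are graded. Indeed, Proposition~\ref{prop:satake}(1) says that $u$ is fixed
by the $\Gm$-action that combines the grading of $R'$ with conjugation by
$\sigma^{-1}$. The functor $\kappa$ is monoidal, and we have shown that
\begin{equation}\label{eqn:kappa}
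\bH \circ \Sat \cong \kappa|_{\Rep(\Gv)} \qquad\text{as monoidal functors.}
\end{equation}

Let $\cR = \kappa(\bk[\Bv])$, where $\Bv$ acts by \emph{right} translation. This is a
ring object of $\cC$, on which $\Bv$ still acts by left translation. For $N \in \cC$,
put
\[
\Theta(N) = (N \otimes_R \cR)^0 \subset N \otimes_\bk \bk[\Bv].
\]
This is a graded $\Bv$-equivariant module over the ring $\Theta(R) = \cR^0$.

\begin{lem}\label{lem:hartogs}
Pullback along the map $a: \Bv \times \ft \to \fb$, $a(b,x) = \Ad(b)(x+e)$, is an
isomorphism of $\Bv$-equivariant graded $R$-algebras $S \simto \Theta(R)$.
\end{lem}
\begin{proof}
The map $a$ is a $\Bv$-equivariant morphism over $\ft$. The identity
$a(b\sigma(z)^{-1},z^2x) = z^2a(b,x)$ shows that $a^*$ preserves degrees.

Over $R'$, the orbit map $b \mapsto \Ad(b)h$ is an isomorphism from
$\Bv/\Tv \times \Spec R'$ to $\Spec S'$. Indeed, in root coordinates on $\Uv$ ordered by
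height, it is triangular with diagonal entries $\pm\alpha(h)$. Now $\cR'^0$ consists of
the functions $b \mapsto F(bu)$ with $F$ right $\Tv$-invariant, and
$a(b,h) = \Ad(bu)h$. Hence $a^*: S' \simto \cR'^0$.

It remains to show that if $f \in S' = R' \otimes \bk[\fu]$ and
$a^*f \in R \otimes \bk[\Bv]$, then $f \in S$. Write $f = \sum_{j=1}^m r_jf_j$, with
$r_j \in R'$ and with $f_j \in \bk[\fu]$ linearly independent. By (R3), there are
$b_1,\ldots,b_m \in \Bv$ such that the matrix $(f_j(\Ad(b_i)e))$ is invertible. This
matrix is the value at $0 \in \ft$ of the matrix $((a^*f_j)(b_i,{-}))$, whose entries
lie in $R$. The determinant $D$ of the latter is therefore divisible by no root. By
Cramer's rule $Dr_j \in R$, and so $r_j \in R$.
\end{proof}

\begin{lem}\label{lem:induction}
Let $N \in \cC$.
\begin{enumerate}
\item For a finite-dimensional $\Bv$-module $M$, there are natural, associative, and
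unital isomorphisms of graded equivariant $S$-modules
$\Theta(N \otimes_R \kappa(M)) \cong \Theta(N) \otimes M$.
\item There is a natural isomorphism
$\Hom_\Bv(\bk_\nu,\Theta(N)_0) \cong (N^\nu)_{-\sigma(\nu)}$.
\end{enumerate}
\end{lem}
\begin{proof}
View $M \otimes \bk[\Bv]$ as a space of functions $\Bv \to M$, and consider its
automorphism $F \mapsto (b \mapsto b \cdot F(b))$. It turns the diagonal action on $M$
and by right translation into right translation alone. It turns left translation alone
into the diagonal action on $M$ and by left translation. It is $\bk[\Bv]$-linear, and
compatible with tensor products in $M$. It thus gives an isomorphism
$\kappa(M) \otimes_R \cR \cong \cR \otimes M$, where on the right $M$ is placed in degree
$0$ and in the component of weight $0$. This proves~(1).

Left-invariant functions are constant, so $\Theta(N)^\Bv = N^0$. Apply this to
$N \otimes_R \kappa(\bk_{-\nu})$ and use~(1). Since $\kappa(\bk_{-\nu})$ is free on one
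generator of weight $-\nu$ and degree $\sigma(\nu)$, we obtain~(2).
\end{proof}

\subsection{Construction of the functor}

For $\cE \in \Parity_I(\Gr)$, put
\[
\tP(\cE) = \Theta(\bH(\cE)).
\]
This functor is $R$-linear, takes $\{1\}$ to $\la 1\ra$, and takes $\sky$ to $S$.
Restriction to the fixed points embeds $\bH(\cE)$ in a finite direct sum of shifts of
objects $\kappa(\bk_\mu)$. Hence $\tP(\cE)$ embeds in a finite direct sum of objects
$S_\mu\la n\ra$. In particular, it lies in $\Coh(\fb)$ and is torsion-free over $S$.

Applying $\tP$ term by term, we get a triangulated functor
\[
\tP: \Dmix_I(\Gr) \to \Kb\Coh(\fb) \to \Db\Coh(\fb).
\]
By Lemma~\ref{lem:kunneth}, \eqref{eqn:kappa}, and Lemma~\ref{lem:induction}(1), there
are natural, associative, and unital isomorphisms of complexes
\begin{equation}\label{eqn:module}
\tP(\cF \star \Sat(V)) \cong \tP(\cF) \otimes V \qquad\text{for $V$ tilting.}
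\end{equation}
Thus $\tP$ is a module functor for the rigid monoidal category $\Tilt(\Gv)$. It
therefore intertwines the adjunction
\begin{equation}\label{eqn:dual}
\Hom(\cA \star \Sat(V), \cF) \cong \Hom(\cA, \cF \star \Sat(V^*))
\end{equation}
with the adjunction between $({-}) \otimes V$ and $({-}) \otimes V^*$.

\section{Wakimoto sheaves}
\label{sect:wakimoto}

This section contains the little that we need about Mirkovi\'c's Wakimoto sheaves;
compare~\cite[\S8]{abg} and~\cite[\S5]{ar2}.

For $\nu$ antidominant, we have $\ell(t_\nu) = -\sigma(\nu)$. By (M2), the assignment
$\nu \mapsto \Delta_{t_\nu}$ then extends to a homomorphism $\mu \mapsto \cW_\mu$ from
$\bX$ to the group of isomorphism classes of invertible objects of $\Dmix_I(\Fl)$. Put
$\ocW_\mu = \cW_\mu \star \sky$. Then $\cW_\mu \star ({-})$ is an autoequivalence of
$\Dmix_I(\Gr)$ that takes $\ocW_\nu$ to $\ocW_{\mu+\nu}$. By (M3),
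\begin{equation}\label{eqn:antidom}
\ocW_\nu \cong i_{\nu!}\ubk\{2d_\nu + \sigma(\nu)\}
\qquad\text{for $\nu$ antidominant.}
\end{equation}

\begin{lem}\label{lem:waki}
\begin{enumerate}
\item We have $\Hom^\bullet(\ocW_\nu\{n\},\ocW_\mu) = 0$ unless $\nu \succeq \mu$.
\item The objects $\ocW_\mu\{n\}$ generate $\Dmix_I(\Gr)$ as a triangulated category.
\item For $\lambda$ dominant, $\ocW_\lambda$ lies in the triangulated category generated
by $\Sat(\til(\lambda))$ and the $\ocW_\xi\{m\}$ with $\xi \prec \lambda$ and $m \in \Z$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), we may convolve with a Wakimoto sheaf so as to make $\mu$ and $\nu$
antidominant. By~\eqref{eqn:antidom} and adjunction, a nonzero morphism then forces
$I\nu \subset \overline{I\mu} \subset \overline{\Gr_{w_0\mu}}$, and so $\nu \succeq \mu$.

For the rest, we use a trick familiar from the theory of alcove walks~\cite{goertz}.
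Let $w$ be the shortest element of $t_\mu W$, and let $w = s_1 \cdots s_d\omega$ be a
reduced expression, with $\ell(\omega) = 0$ and $d = d_\mu$. Write
$t_\mu = ws'_1 \cdots s'_r$ with simple reflections $s'_j \in W$. If $\mu$ is dominant,
we take $r = 0$. By (M2), we have $\Delta_{sy} \cong \Delta_s^{\pm 1} \star \Delta_y$ for
every $y$ and every simple reflection $s$. Choose $\nu$ so that $\nu$ and $\mu + \nu$
are antidominant. Then, for some choice of signs,
\[
\cW_\mu \cong \Delta_{t_\mu t_\nu} \star \Delta_{t_\nu}^{-1} \cong
\Delta_{s_1}^{\pm 1} \star \cdots \star \Delta_{s_d}^{\pm 1} \star \Delta_\omega \star
\Delta_{s'_1}^{\pm 1} \star \cdots \star \Delta_{s'_r}^{\pm 1}.
\]
By (M3), the last $r$ factors act on $\sky$ by a shift $\{m_\mu\}$, which is trivial if
$\mu$ is dominant. Expand the first $d$ factors as two-term complexes. We obtain a
complex representing $\ocW_\mu$ whose terms are sums of shifted Bott--Samelson objects,
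one for each subword of $s_1 \cdots s_d$. In it, $\cE_\mu\{m_\mu\}$ occurs exactly once,
in degree $0$. All other indecomposable summands are supported on
$\overline{I\mu} \smallsetminus I\mu$.

Let $\cD_{<\mu}$ be the triangulated category generated by the parity complexes supported
on that set. By naive truncation, each of $\ocW_\mu$ and $\cE_\mu\{m_\mu\}$ lies in the
triangulated category generated by the other and $\cD_{<\mu}$. By induction on the
closure order, $\cD_{<\mu}$ is generated by the $\ocW_\xi\{m\}$ with
$I\xi \subset \overline{I\mu} \smallsetminus I\mu$. Both (2) and (3) follow.
\end{proof}

\section{The main result}
\label{sect:main}

This section is devoted to the following statement, which contains
Theorem~\ref{thm:intro} because $\la 1\ra = \{-1\}[1]$ on the constructible side.

\begin{thm}\label{thm:main}
There is a triangulated equivalence
$P: \Dmix_{(I)}(\Gr) \simto \Db\Coh^{\Gv \times \Gm}(\tcN)$, with natural isomorphisms
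$P(\cF\{1\}) \cong P(\cF)\la 1\ra$ and $P(\cF \star \Sat(V)) \cong P(\cF) \otimes V$ for
$V \in \Rep(\Gv)$. It takes $\For(\ocW_\mu)$ to $\cO_\tcN(\mu)$ for all $\mu \in \bX$.
\end{thm}

We begin by computing morphisms out of antidominant Wakimoto sheaves.

\begin{prop}\label{prop:key}
For $\nu$ antidominant, there is a morphism of complexes
$\eta_\nu: S_\nu \to \tP(\ocW_\nu)$ such that, for all $\cF \in \Dmix_I(\Gr)$, the map
$f \mapsto \tP(f) \circ \eta_\nu$ is a bijection
\[
\Hom(\ocW_\nu,\cF) \simto \Hom_{\Kb\Coh(\fb)}(S_\nu,\tP(\cF)).
\]
\end{prop}
\begin{proof}
For a parity complex $\cE$, we have natural isomorphisms
\begin{multline*}
\Hom(\ubk\{2d_\nu + \sigma(\nu)\}, i_\nu^!\cE) \cong
\sH_T^{-\sigma(\nu)}(\iota_\nu^!\cE) \\
\cong (\bH(\cE)^\nu)_{-\sigma(\nu)} \cong \Hom_\Bv(\bk_\nu,\tP(\cE)_0).
\end{multline*}
The first is the Thom isomorphism for $L_\nu \in I\nu$, the second is
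Lemma~\ref{lem:costalk}, and the third is Lemma~\ref{lem:induction}(2). Apply this to the
terms of $\cF$ and take $H^0$. By (M1) and~\eqref{eqn:antidom}, we get a bijection between
the two $\Hom$-spaces that is natural in $\cF$. Yoneda's lemma provides $\eta_\nu$.
\end{proof}

Together with~\eqref{eqn:module}, this shows that for $\nu$ antidominant and $V$ tilting,
\begin{equation}\label{eqn:test}
\Hom^i(\ocW_\nu, \cF \star \Sat(V)\{n\}) \cong
H^i\Hom_\Bv(\bk_\nu, \tP(\cF)_n \otimes V).
\end{equation}

\begin{lem}\label{lem:character}
For all $\cF \in \Dmix_I(\Gr)$, $\mu \in \bX$, and $i \in \Z$, the modules
$H^i\tP(\cW_\mu \star \cF)$ and $H^i\tP(\cF) \otimes \bk_\mu$ have the same graded
character.
\end{lem}
\begin{proof}
Fix $n$, and put $C = \tP(\cF)_n$ and
$C_1 = \tP(\cW_\mu \star \cF)_n \otimes \bk_{-\mu}$. Choose $\nu$ deep for both, with
$\nu + \mu$ antidominant. For $V$ tilting, convolution with $\cW_\mu$ gives
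\[
\Hom^i(\ocW_\nu, \cF \star \Sat(V)\{n\}) \cong
\Hom^i(\ocW_{\nu+\mu}, \cW_\mu \star \cF \star \Sat(V)\{n\}).
\]
By~\eqref{eqn:test}, the two sides are $H^i\Hom_\Bv(\bk_\nu, C \otimes V)$ and
$H^i\Hom_\Bv(\bk_\nu, C_1 \otimes V)$. Now apply Lemma~\ref{lem:kempf}.
\end{proof}

\begin{prop}\label{prop:line}
For every $\mu \in \bX$, we have $\tP(\ocW_\mu) \cong S_\mu$ in $\Db\Coh(\fb)$. For $\nu$
antidominant, $\eta_\nu$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:character} to $\cF = \sky$. We find that $\tP(\ocW_\mu)$ has
cohomology only in degree $0$, and that $M(\mu) = H^0\tP(\ocW_\mu)$ has the graded
character of $S_\mu$. It is thus enough to find an injective or surjective morphism
$S_\mu \to M(\mu)$.

Let $\nu$ be antidominant. By~\eqref{eqn:antidom}, there is a nonzero morphism
$f: \ocW_\nu \to \cE_\nu\{n\}$ for some $n$. By Proposition~\ref{prop:key},
$\tP(f) \circ \eta_\nu$ is a nonzero map from $S_\nu$ to a torsion-free $S$-module, so it
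is injective. It factors through $H^0(\eta_\nu)$, which is therefore injective, and hence
bijective.

For general $\mu$, choose $\lambda$ dominant with $\mu - \lambda$ antidominant, and let
$V = \til(\lambda)$. The $\Bv$-linear projection $V \to \bk_\lambda$ gives a surjection
$q: S_{-\lambda} \otimes V \to S$. By Proposition~\ref{prop:key} and~\eqref{eqn:dual},
there is a morphism $g: \ocW_{-\lambda} \star \Sat(V) \to \sky$ with
$\tP(g) \circ (\eta_{-\lambda} \otimes \mathrm{id}_V) = q$. Its cone $\cK$ satisfies
$H^0\tP(\cK) = 0$. By Lemma~\ref{lem:character}, $H^0\tP(\cW_\mu \star \cK) = 0$ as well.
So $\cW_\mu \star g$ induces a surjection
\[
S_{\mu-\lambda} \otimes V \cong H^0\tP(\ocW_{\mu-\lambda} \star \Sat(V))
\twoheadrightarrow M(\mu).
\]
Thus $M(\mu)$ is generated by its part of degree $0$, which is $\bk_\mu$. This gives a
surjection $S_\mu \to M(\mu)$.
\end{proof}

\begin{prop}\label{prop:equivariant}
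The functor $\tP: \Dmix_I(\Gr) \to \Db\Coh(\fb)$ is an equivalence.
\end{prop}
\begin{proof}
Fix $\cF = \ocW_\mu$. Call an object $\cA$ \emph{good} if
\[
\Hom^i(\cA,\cF) \to \Hom^i_{\Db\Coh(\fb)}(\tP(\cA),\tP(\cF))
\]
is bijective for all $i$. The good objects form a triangulated subcategory. We claim
that every $\ocW_\nu\{n\}$ is good.

If $\nu \not\succeq \mu$, then both sides vanish, by Lemma~\ref{lem:waki}(1),
Proposition~\ref{prop:line}, and~\eqref{eqn:coh-order}. Suppose $\nu \succeq \mu$. By
induction on $\sigma(\nu)$, we may assume that $\ocW_\xi\{m\}$ is good for all
$\xi \prec \nu$ and all $m$. Fix $n$, choose $\lambda$ dominant such that
$\nu_1 = \nu - \lambda$ is deep for $C = \tP(\cF)_{-n}$, and put $V = \til(\lambda)$.
Convolving Lemma~\ref{lem:waki}(3) with $\cW_{\nu_1}$, we see that $\ocW_\nu\{n\}$ lies
in the triangulated category generated by good objects and
$\cA = \ocW_{\nu_1} \star \Sat(V)\{n\}$. So it suffices to show that $\cA$ is good.

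By~\eqref{eqn:dual}, this amounts to the bijectivity of
\[
\Hom^i(\ocW_{\nu_1},\cF_1) \to \Hom^i_{\Db\Coh(\fb)}(\tP(\ocW_{\nu_1}),\tP(\cF_1)),
\qquad \cF_1 = \cF\{-n\} \star \Sat(V^*).
\]
Compose with the quasi-isomorphism $\eta_{\nu_1}$. By Proposition~\ref{prop:key}
and~\eqref{eqn:adj}, the map becomes the natural map
\[
H^i\Hom_\Bv(\bk_{\nu_1}, C \otimes V^*) \to
\Hom_{\Db\Rep(\Bv)}(\bk_{\nu_1}, C \otimes V^*[i]),
\]
which is bijective by Lemma~\ref{lem:kempf}. The claim is proved.

By Lemma~\ref{lem:waki}(2), $\tP$ is fully faithful. It is essentially surjective by
Proposition~\ref{prop:line} and Lemma~\ref{lem:coh-gen}.
\end{proof}

It remains to forget the equivariance. Let $K$ be the Koszul resolution of the
$R$-module $\bk$, a bounded complex of graded free modules of finite rank. For
$\cE \in \Parity_I(\Gr)$, we can form $K \otimes_R \cE \in \Dmix_I(\Gr)$, and
$\tP(K \otimes_R \cE) = K \otimes_R \tP(\cE)$.

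\begin{lem}\label{lem:flat}
For $\cE \in \Parity_I(\Gr)$ and $i > 0$, we have $\Tor_i^R(\bk,\tP(\cE)) = 0$.
\end{lem}
\begin{proof}
Let $V$ be tilting. By Lemma~\ref{lem:induction}(2) and Lemma~\ref{lem:costalk}, the
graded $R$-module
$\Hom_\Bv(\bk_\nu, \tP(\cE) \otimes V) \cong \Hom_\Bv(\bk_\nu, \tP(\cE \star \Sat(V)))$
is a shift of a costalk of $\cE \star \Sat(V)$, and so it is free. Hence
$\Hom_\Bv(\bk_\nu, (K \otimes_R \tP(\cE))_n \otimes V)$ has cohomology only in degree $0$,
for all $\nu$, $n$, and $V$. By Lemma~\ref{lem:kempf}, the same is true of
$(K \otimes_R \tP(\cE))_n$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm:main}]
We have $\bk \otimes_R S = \bar S$. Since $\tP$ is $R$-linear, (P2) gives a functor
\[
P: \Parity_{(I)}(\Gr) \to \Coh(\fu), \qquad P(\For\,\cE) = \bk \otimes_R \tP(\cE).
\]
Extend it term by term to a triangulated functor $\Dmix_{(I)}(\Gr) \to \Db\Coh(\fu)$. It
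takes $\{1\}$ to $\la 1\ra$. By Lemma~\ref{lem:flat}, we have
$P(\For\,\cF) \cong \bk \otimes^L_R \tP(\cF)$ for all $\cF \in \Dmix_I(\Gr)$. In
particular, $P(\For\,\ocW_\mu) \cong \bar S_\mu$.

Let $\cE, \cE' \in \Parity_I(\Gr)$. Using Proposition~\ref{prop:equivariant},
Lemma~\ref{lem:flat}, and the adjunction for the embedding $\fu \hookrightarrow \fb$, we
find that
\begin{align*}
H^i(K \otimes_R \gHom(\cE,\cE'))_0 &= \Hom^i(\cE, K \otimes_R \cE') \\
&\cong \Hom^i_{\Db\Coh(\fb)}(\tP(\cE), \bk \otimes_R \tP(\cE')) \\
&\cong \Hom^i_{\Db\Coh(\fu)}(P(\For\,\cE), P(\For\,\cE')).
\end{align*}
By (P2), the left-hand side vanishes for $i \ne 0$ and equals
$\Hom(\For\,\cE,\For\,\cE')$ for $i = 0$. In the latter case, the displayed map sends
$\For(f)$ to $\bk \otimes_R \tP(f)$, so it is the one induced by $P$. Since parity
complexes generate $\Dmix_{(I)}(\Gr)$, the functor $P$ is fully faithful. Its image
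contains the $\bar S_\mu\la n\ra$, so it is an equivalence by Lemma~\ref{lem:coh-gen}.

Finally, \eqref{eqn:module} descends to an isomorphism
$P(\cE \star \Sat(V)) \cong P(\cE) \otimes V$, natural in $\cE \in \Parity_{(I)}(\Gr)$ and
in the tilting module $V$. Passing to total complexes, we get the same for
$\cF \in \Dmix_{(I)}(\Gr)$ and $V \in \Kb\Tilt(\Gv) \cong \Db\Rep(\Gv)$, and in particular
for all $V \in \Rep(\Gv)$.
\end{proof}

\end{document}
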